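\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Koszulness for quadratic chiral algebras}
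\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define Koszulness for a quadratic chiral algebra $\cA$ as the local freeness of certain reflexive sheaves on the symmetric powers of the curve. If $\cA$ is Koszul and $\cB$ is any DG chiral algebra, we prove that the space of homotopy morphisms from $\cA$ to $\cB$ is equivalent to the Maurer-Cartan space of $\cA^!\otimes\cB$. On an affine curve we prove the converse. For symmetric relations, Koszul or not, we also determine the image of the injection $\Hom(\cA,\cB)\hookrightarrow\MC(\cA^!\otimes\cB)$ of Gui, Li and Zeng. We give Koszul and non-Koszul examples.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Quadratic duality for associative algebras has two layers \cite{Priddy,LV}. The first is elementary: morphisms from a quadratic algebra $A$ to an algebra $B$ are the Maurer-Cartan elements of $A^!\otimes B$ that are linear in the generators of $A^!$. The second is homotopical: if $A$ is Koszul, the whole Maurer-Cartan space describes the homotopy morphisms from $A$ to $B$. In this paper we establish both layers for the chiral algebras of Beilinson and Drinfeld \cite{BD}.

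Let $X$ be a smooth complex curve and $j:U\hookrightarrow X^2$ the complement of the diagonal. A dualizable chiral quadratic datum $(N,P)$ consists of a graded vector bundle $N$ on $X$ and a graded vector bundle $P\subset j_*j^*N\boxtimes N$ on $X^2$ that agrees with $N\boxtimes N$ on $U$. It presents a chiral algebra $\cA=\cA(N,P)$ \cite[3.4.14]{BD}. Gui, Li and Zeng \cite{GLZ} define the quadratic dual $\cA^!=\cA(N^!,P^\perp)$, with generators $N^!=s^{-1}N^\vee\otimes\omega_X^{-1}$. Their main theorem \cite[Theorem 5.5]{GLZ} gives, for each graded chiral algebra $\cB$, an injection
\begin{equation}\label{GLZmap}
\Hom(\cA,\cB)\hookrightarrow\MC(\cA^!\otimes\cB)
\end{equation}
into the set of degree $-1$ solutions of $\mu(\alpha\boxtimes\alpha)=0$. They treat surjectivity when $N$ and $\cB$ lie in degree $0$ and the dual datum satisfies a condition called effectiveness \cite[Theorem 5.8]{GLZ}. This condition already fails for the free commutative chiral algebra on one generator (Section \ref{ExFree}). They leave open the problem of defining Koszulness and of finding a homotopy version of \eqref{GLZmap}.

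Our first result removes the degree and effectiveness hypotheses. Call $P$ \emph{symmetric} if it is stable under the transposition $\sigma$ of $X^2$. This holds whenever the dual datum is effective, and it holds in all the examples of \cite{GLZ}. Write $\MC^{\mathrm{lin}}$ for the set of solutions that lie in $\Gamma(X,N^!\otimes\cB)$.

\begin{thm}[see Theorem \ref{Strict}]\label{IntroStrict}
If $P$ is symmetric, then for every graded chiral algebra $\cB$ the map \eqref{GLZmap} induces a bijection
$$
\Hom(\cA,\cB)\cong\MC^{\mathrm{lin}}(\cA^!\otimes\cB).
$$
\end{thm}

Neither symmetry nor linearity can be omitted. The theorem extends to non-homogeneous relations (Corollary \ref{QLS}).

To pass to the homotopical layer, we impose the relation $P$ along every diagonal of $X^n$. After a twist by top forms this gives an $S_n$-equivariant reflexive sheaf $K_n$ on $X^n$. Its invariants form a reflexive sheaf $F_n$ on the symmetric power $X^{(n)}$.

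\begin{defn}[= Definition \ref{DefKoszul}]
A symmetric datum $(N,P)$ is \emph{Koszul} if $F_n$ is locally free for all $n$.
\end{defn}

Quadratic duality acts on the sheaves $F_n$ by Serre duality, so $\cA$ is Koszul if and only if $\cA^!$ is. For a DG chiral algebra $\cB$, let $\Map(\cA,\cB)$ be the simplicial set of chiral $L_\infty$-morphisms. Let $\MC_\bullet(\cA^!\otimes\cB)$ be the Maurer-Cartan space of the de Rham Lie algebra of $\cA^!\otimes\cB$, taken in positive weights and completed. Both map naturally to the Maurer-Cartan space of a DG Lie algebra $\fk(\cB)$ built from the sheaves $K_n$. Our main result is the following.

\begin{thm}[= Theorems \ref{Main} and \ref{Converse}]\label{IntroMain}
Let $(N,P)$ be a symmetric datum. If it is Koszul, then for every DG chiral algebra $\cB$ both comparison maps are homotopy equivalences, and therefore
$$
\Map(\cA,\cB)\simeq\MC_\bullet(\cA^!\otimes\cB).
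$$
This equivalence extends \eqref{GLZmap}. Conversely, if $X$ is affine and the comparison maps are equivalences for all $\cB$, then $(N,P)$ is Koszul.
\end{thm}

In particular, the cohomology of a Koszul chiral algebra with trivial coefficients is diagonal and recovers $\cA^!$, as in Priddy's theory (Corollary \ref{Diagonal}). We show that free commutative chiral algebras, the free vertex algebras of Roitman \cite{Roitman} and the remaining homogeneous example of \cite{GLZ} are Koszul. We also construct a quadratic vertex algebra on five generators that is not Koszul.

Theorem \ref{IntroMain} is a mathematical form of the universal property by which Costello and Paquette \cite{CP} describe Koszul dual chiral algebras. A duality of this type was anticipated by Francis and Gaitsgory \cite{FG}. We work with explicit $L_\infty$-morphisms and do not compare them with the $\infty$-category of \cite{FG}. Our homotopical results concern homogeneous relations only.

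Several ingredients come from earlier work. The Cousin complex and the existence of $\cA(N,P)$ are taken from \cite{BD}, and Proposition \ref{Formula} is a variant of the construction there. Chiral cochain complexes are studied in \cite{Tamarkin,BDHK}. The idea of describing such algebras by symmetric functions with conditions on the diagonals goes back to Feigin and Stoyanovsky \cite{FS}; for free vertex algebras see Dotsenko and Mozgovoy \cite{DM}. The use of convolution Lie algebras follows the operadic pattern of \cite{LV}.

The paper is organized as follows. Section \ref{Review} recalls Cousin complexes and homotopy morphisms. In Section \ref{SecKoszul} we give a formula for $\cA(N,P)$ and define Koszulness. The two theorems are proved in Section \ref{SecMC}. Section \ref{Examples} contains the examples.

\section{Conventions}

\begin{itemize}
\item $X$ is a smooth connected curve over $\CC$ and $\omega=\omega_X$. Objects are $\mathbb Z$-graded, the suspension $s$ raises degree by one, and differentials have degree $-1$. All permutations and pairings follow the Koszul sign rule.

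\item Sheaves of $\cO$-modules are quasi-coherent, and their tensor products are over $\cO$. Tensor products and pullbacks are underived. We write $N_\omega=N\otimes\omega$, and $M^l=M\otimes\omega^{-1}$ for a right $\cD_X$-module $M$. Chiral algebras are unital unless stated otherwise.

\item For a right $\cD$-module $M$ put $h(M)=M\otimes_{\cD}\cO$. The functor $h$ commutes with direct image under closed embeddings. If $L$ is a left $\cD$-module and $i$ is a closed or an affine open embedding, then $L\otimes i_*M=i_*(i^*L\otimes M)$. If $L=\cD\otimes E$ is induced from an $\cO$-module $E$, then
\begin{equation}\label{Induced}
\Hom_{\cD}(L\otimes M,M')=\Hom_{\cO}(E\otimes M,M'),\qquad h(L\otimes M)=E\otimes M,
\end{equation}
naturally in the right $\cD$-modules $M$ and $M'$.

\item $I$ is a non-empty finite set, and a subscript $n$ stands for $I=\{1,\dots,n\}$. On any power of $X$, we write $\Delta$ for the embedding of the small diagonal and $j$ for the embedding of the complement of all the diagonals $\Delta_{ab}$.

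\item A partition $\pi$ of $I$ is identified with its set of blocks. It defines a diagonal embedding $\Delta^\pi:X^\pi\to X^I$. It also defines the open set $W_\pi\subset X^I$ on which coordinates from different blocks are distinct.

\item Statement numbers in \cite{GLZ} refer to the arXiv version of December 2022.
\end{itemize}

\section{Cousin complexes and homotopy morphisms}\label{Review}

We refer to \cite[Sections 3.1, 3.3, 3.4]{BD} for the facts on chiral algebras recalled here. A chiral algebra is a right $\cD_X$-module $\cA$ with a unit $\omega\to\cA$ and a Lie bracket $\mu_\cA:j_*j^*\cA\boxtimes\cA\to\Delta_*\cA$. The bracket makes $h(\cA)$ a sheaf of Lie algebras. The unit chiral algebra is $\omega$, with the residue map $\mu_\omega$. Adjoining a unit, $\bar\cA\mapsto\omega\oplus\bar\cA$, is left adjoint to the forgetful functor to non-unital chiral algebras.

Define $\cA^l_{X^2}\subset j_*j^*\cA^l\boxtimes\cA^l$ by $\cA^l_{X^2}\otimes\omega^{\boxtimes2}=\ker\mu_\cA$. Then $\Delta^*\cA^l_{X^2}=\cA^l$. The tensor product $\cA\otimes\cB$ of chiral algebras is the module $\cA^l\otimes\cB$ with the bracket
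\begin{equation}\label{Tensor}
\id\otimes\mu_\cB:\ \cA^l_{X^2}\otimes j_*j^*\cB^{\boxtimes2}\longrightarrow\cA^l_{X^2}\otimes\Delta_*\cB=\Delta_*(\cA^l\otimes\cB).
\end{equation}
For $\cB=\omega$ this is $\mu_\cA$.

Let $|I|=n$. Put
$$
\Omega_I=(s\omega)^{\boxtimes I}=s^n\omega_{X^I},\qquad
\cC_\pi=\Delta^\pi_*j_*j^*(s\omega)^{\boxtimes\pi},\qquad
\cC^k_I=\bigoplus_{|\pi|=k}\cC_\pi .
$$
The Chevalley differential $d$ of $\omega$ merges two blocks in all possible ways by means of $\mu_\omega$. It gives an $S_I$-equivariant exact sequence
\begin{equation}\label{Cousin}
0\to\Omega_I\to\cC^n_I\xrightarrow{d}\cC^{n-1}_I\xrightarrow{d}\cdots\xrightarrow{d}\cC^1_I\to0 .
\end{equation}
This is the Cousin resolution of $\Omega_I$ for the diagonal stratification. That is, $\cC^k_I$ is, up to a shift, the local cohomology sheaf $\mathcal H^{n-k}_{Z_k/Z_{k-1}}(\Omega_I)$, where $Z_k$ is the locus of points with at most $k$ distinct coordinates.

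Now let $\cA=\omega\oplus\bar\cA$ be a graded chiral algebra with an additional \emph{weight} grading $\bar\cA=\bigoplus_{n\ge1}\cA_n$, and let $\cB$ be a DG chiral algebra. The Chevalley cochains
$$
\fc(\cA,\cB)=\prod_{k\ge1}\Hom_{\cD_{X^k}}\big(j_*j^*(s\bar\cA)^{\boxtimes k},\Delta_*\cB\big)^{S_k}
$$
form a DG Lie algebra. Its differential is induced by $d_\cB$ and by the Chevalley differential of $\bar\cA$. Viewing a cochain as a family $(f_I)$ natural in bijections of $I$, the bracket is
\begin{equation}\label{Convolution}
[f,g]_I=\sum_{I=I'\sqcup I''}\mu_\cB\circ(f_{I'}\boxtimes g_{I''}),
\end{equation}
where the sum is over ordered decompositions into non-empty subsets. Let $\fc^k_n$ be the part of arity $k$ and total input weight $n$. Then $\fc=\prod_n\fc_n$ with $\fc_n=\bigoplus_{k=1}^n\fc^k_n$.

A \emph{homotopy morphism}, or chiral $L_\infty$-morphism, from $\cA$ to $\cB$ is an element $f\in\fc(\cA,\cB)$ of degree $-1$ with $df+\frac12[f,f]=0$. Those concentrated in arity one are the maps $\varphi\circ s^{-1}$, where $\varphi:\cA\to\cB$ is a morphism of DG chiral algebras.

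For a DG Lie algebra $\mathfrak l=\prod_{n\ge1}\mathfrak l_n$ graded by weight, let $\MC_\bullet(\mathfrak l)$ be the simplicial set of Maurer-Cartan elements of $\prod_n\mathfrak l_n\otimes\mathsf A_\bullet$. Here $\mathsf A_m$ is the algebra of polynomial forms on the $m$-simplex. We use two known results.
\begin{itemize}
\item[(M1)] A weight-preserving morphism that is a quasi-isomorphism in each weight induces a homotopy equivalence on $\MC_\bullet$ \cite{DR}.
\item[(M2)] There are natural bijections $\pi_{i+1}(\MC_\bullet(\mathfrak l),0)\cong H_i(\mathfrak l)$ for $i\ge0$ \cite{Berglund}.
\end{itemize}

Our Lie algebras can be formed over every open subset of $X$, so they are presheaves. If $X$ is affine we set $R\Gamma(\mathfrak l)=\mathfrak l(X)$. If $X$ is projective we fix an affine cover $X=X_0\cup X_1$ and use the Thom-Sullivan model. Thus $R\Gamma(\mathfrak l)_n$ consists of the triples
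$$
(x_0,x_1,y)\in\mathfrak l_n(X_0)\times\mathfrak l_n(X_1)\times\big(\mathfrak l_n(X_0\cap X_1)\otimes\mathsf A_1\big)
$$
such that $y$ takes the values $x_0$ and $x_1$ at the two vertices. The projection to $(x_0,x_1)$ is surjective, and its kernel is the tensor product of $\mathfrak l_n(X_0\cap X_1)$ with a fixed complex. Hence a map that is a weightwise quasi-isomorphism on affine open sets induces one on $R\Gamma$.

\begin{defn}
Put $\fg(\cA\otimes\cB)=\prod_{n\ge1}\Gamma(X,h(\cA_n\otimes\cB))$, and
$$
\Map(\cA,\cB)=\MC_\bullet\big(R\Gamma\,\fc(\cA,\cB)\big),\qquad
\MC_\bullet(\cA\otimes\cB)=\MC_\bullet\big(R\Gamma\,\fg(\cA\otimes\cB)\big).
$$
\end{defn}

\section{Chiral Koszulness}\label{SecKoszul}

\subsection{Higher relations}
Let $(N,P)$ be a dualizable chiral quadratic datum. By definition, a morphism $\cA(N,P)\to\cB$ is an $\cO_X$-linear map $\varphi:N_\omega\to\cB$ of degree $0$ such that $\mu_\cB\circ\varphi^{\boxtimes2}$ kills $P\otimes\omega^{\boxtimes2}$. The dual datum is
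$$
N^!=(sN_\omega)^\vee,\qquad P^\perp=(P\otimes\Omega_2)^\vee\subset j_*j^*N^!\boxtimes N^!,
$$
see \cite[Proposition 4.8]{GLZ}.

\begin{defn}
A \emph{symmetric datum} is a dualizable datum $(N,P)$ with $\sigma P=P$.
\end{defn}

Clearly $P$ is symmetric if and only if $P^\perp$ is. The kernel of a chiral bracket is $\sigma$-stable. So the relations $P$ and $P+\sigma P$ present the same algebra. For the same reason an effective datum, one for which $N_\omega$ embeds in $\cA(N,P)$ and $P\otimes\omega^{\boxtimes 2}$ is the full kernel of $\mu$ on $j_*j^*N_\omega^{\boxtimes2}$, is symmetric. For the rest of this section $(N,P)$ is a symmetric datum.

\begin{defn}
For distinct $a,b\in I$, let $P_{ab}\subset j_*j^*N^{\boxtimes I}$ be the external product of $P$ in the factors $a,b$ with $N$ in the other factors. Let $P_I\subset j_*j^*N^{\boxtimes I}$ consist of the sections that lie in $P_{ab}$ at the generic point of $\Delta_{ab}$, for all $a\ne b$. Put
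$$
K_I=P_I\otimes\Omega_I\subset j_*j^*(sN_\omega)^{\boxtimes I}.
$$
\end{defn}

These sheaves are natural in bijections of $I$. We have $P_1=N$ and $P_2=P$.

\begin{lem}\label{Lattices}
The sheaf $P_I$ is coherent and reflexive. For each partition $\pi$ of $I$ we have $P_I=\boxtimes_{b\in\pi}P_b$ on $W_\pi$. Moreover $(P^\perp)_I=K_I^\vee$.
\end{lem}

\begin{proof}
Let $D=\sum\Delta_{ab}$. For large $m$ the sheaf $P_I$ lies between $N^{\boxtimes I}(-mD)$ and $N^{\boxtimes I}(mD)$, so it is coherent. It is cut out of the rational sections by conditions at points of codimension one, so it is reflexive. Since $P$ is symmetric, $P_{ab}=P_{ba}$, and $P_I$ has the same stalk as $P_{ab}$ at the generic point of $\Delta_{ab}$.

Duals of coherent sheaves are reflexive. So are external products of reflexive sheaves, because dualization commutes with $\boxtimes$. Each of the two equalities therefore compares reflexive subsheaves of the same sheaf of rational sections. They agree in codimension one, so they are equal.
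\end{proof}

\subsection{A formula for quadratic chiral algebras}
Define left $\cD$-modules on $X^I$ and on $X$ by
$$
\cP_I=\cD_{X^I}\otimes P_I,\qquad T_I=\Delta^*\cP_I .
$$
The map $\Delta^\pi\circ j$ has image in $W_\pi$. So Lemma \ref{Lattices} and the projection formula give, for any right $\cD_X$-module $M$,
\begin{equation}\label{Projection}
\cP_I\otimes\Delta^\pi_*j_*j^*M^{\boxtimes\pi}=\Delta^\pi_*j_*j^*\boxtimes_{b\in\pi}(T_b\otimes M).
\end{equation}
For $\pi=\{I',I''\}$, Kashiwara's theorem now lets us define
$$
\mu_{I',I''}:j_*j^*(T_{I'}\otimes\omega)\boxtimes(T_{I''}\otimes\omega)\to\Delta_*(T_I\otimes\omega)
$$
by $\Delta^\pi_*\mu_{I',I''}=\id_{\cP_I}\otimes\Delta^\pi_*\mu_\omega$.

\begin{lem}\label{Chevalley}
Under \eqref{Projection}, the differential $\id\otimes d$ of $\cP_I\otimes\cC^\bullet_I$ is the Chevalley differential of the operations $\mu_{b',b''}$.
\end{lem}

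\begin{proof}
Suppose that $\pi'$ is obtained from $\pi$ by merging $b'$ and $b''$. The module $\cP_I\otimes\cC_{\pi'}$ is a direct image from $W_{\pi'}$, so a map into it is determined by its restriction to $W_{\pi'}$. There $\cP_I=\boxtimes_{c\in\pi'}\cP_c$. The component $\cC_\pi\to\cC_{\pi'}$ of $d$ is $\mu_\omega$ in the factor $c=b'\cup b''$ and the identity in the other factors. After tensoring with $\cP_I$ it becomes $\mu_{b',b''}\boxtimes\id$.
\end{proof}

\begin{prop}\label{Formula}
We have
$$
\cA(N,P)=\omega\oplus\bigoplus_{n\ge1}\cA_n,\qquad\cA_n=(T_n)_{S_n}\otimes\omega,
$$
with the bracket induced by the operations $\mu_{I',I''}$.
\end{prop}

\begin{proof}
The operations $\mu_{I',I''}$ are natural in bijections, so they descend to $\bar\cA=\bigoplus_n\cA_n$. The resulting bracket is antisymmetric because $\mu_\omega$ is. By Lemma \ref{Chevalley}, the equation $(\id\otimes d)^2=0$ on $\cP_I\otimes\cC_I^3$ gives the Jacobi identity. The bracket kills $P\otimes\omega^{\boxtimes2}$ because $d$ kills $\Omega_2$.

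It remains to check the universal property. Let $\varphi:N_\omega\to\cB$ satisfy the relations. We show by induction on $n=|I|$ that there are unique $\cD_X$-linear maps $\varphi_I:T_I\otimes\omega\to\cB$ that extend $\varphi$ for $n=1$ and satisfy
\begin{equation}\label{Multiplicative}
\Delta_*\varphi_I\circ\mu_{I',I''}=\mu_\cB\circ(\varphi_{I'}\boxtimes\varphi_{I''})\qquad\text{for all } I=I'\sqcup I''.
\end{equation}
The case $n=1$ is \eqref{Induced}. For $n\ge2$, the right hand sides of \eqref{Multiplicative} assemble to a map $\psi:\cP_I\otimes\cC^2_I\to\Delta_*s\cB$. Tensor product is right exact, so \eqref{Cousin} gives an exact sequence
$$
\cP_I\otimes\cC^3_I\to\cP_I\otimes\cC^2_I\to\Delta_*(T_I\otimes s\omega)\to0,
$$
where $\cC^3_I$ is to be read as $\Omega_I$ if $n=2$.

The map $\psi$ kills the image of the first arrow. For $n=2$ this is the assumption on $\varphi$, because $P\otimes\Omega_2$ generates $\cP_2\otimes\Omega_2$ over $\cD$. For $n\ge3$, consider the summand indexed by a partition $\{a,b,c\}$. By Lemma \ref{Chevalley} and induction, the composite on this summand is the Jacobi expression of $\mu_\cB$ applied to $\varphi_a\boxtimes\varphi_b\boxtimes\varphi_c$, which is zero.

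Thus $\psi$ factors uniquely through the cokernel, and Kashiwara's theorem gives $\varphi_I$. By uniqueness $\varphi_I$ is natural in bijections, so it descends to $\cA_n$. Hence $\varphi$ extends uniquely to a non-unital morphism $\bar\cA\to\cB$. Adjoining the unit finishes the proof.
\end{proof}

\subsection{Koszul data}
The quotient map $q:X^n\to X^{(n)}=X^n/S_n$ is finite and flat, since $X^{(n)}$ is smooth. Put
$$
F_n=(q_*K_n)^{S_n}.
$$

\begin{defn}\label{DefKoszul}
A symmetric datum $(N,P)$ is \emph{Koszul} if $F_n$ is a locally free $\cO_{X^{(n)}}$-module for all $n\ge1$. We then also say that $\cA(N,P)$ is Koszul.
\end{defn}

If $P_n$ is locally free then so is $F_n$, because it is a direct summand of $q_*K_n$.

\begin{prop}\label{SelfDual}
The sheaf $F_n$ is reflexive, and the corresponding sheaf for the dual datum is
$$
F_n^!\cong s^n\,\mathcal Hom(F_n,\omega_{X^{(n)}}).
$$
In particular, $\cA$ is Koszul if and only if $\cA^!$ is Koszul.
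\end{prop}

\begin{proof}
For an equivariant coherent sheaf $E$ on $X^n$, duality for the finite flat map $q$ gives
$$
\big(q_*\mathcal Hom(E,\omega_{X^n})\big)^{S_n}=\mathcal Hom\big((q_*E)^{S_n},\omega_{X^{(n)}}\big).
$$
Taking $E=K_n^\vee\otimes\omega_{X^n}$ shows that $F_n$ is a dual, hence reflexive. By Lemma \ref{Lattices}, $(P^\perp)_n\otimes\Omega_n=s^n\mathcal Hom(K_n,\omega_{X^n})$. So taking $E=K_n$ gives the formula.
\end{proof}

\section{Maurer-Cartan equation and Koszulness}\label{SecMC}

In this section $\cA=\cA(N,P)$ and $\cA^!=\cA(N^!,P^\perp)$. The datum is symmetric except in Theorem \ref{Strict}(2). We write $\cP_I^!=\cD_{X^I}\otimes K_I^\vee$ and $T^!_I=\Delta^*\cP^!_I$.

\subsection{The comparison maps}
For a DG chiral algebra $\cB$ put
$$
\fk(\cB)=\prod_{n\ge1}\fk_n,\qquad\fk_n=\Hom_{\cO_{X^n}}(K_n,\Delta_*\cB)^{S_n}.
$$
Let $\pi=\{I',I''\}$. Since $K_I=K_{I'}\boxtimes K_{I''}$ on $W_\pi$, the product $f_{I'}\boxtimes g_{I''}$ defines a map $K_I\to\Delta^\pi_*j_*j^*\cB^{\boxtimes2}$. So \eqref{Convolution} defines a bracket on $\fk(\cB)$. Its antisymmetry and Jacobi identity follow from those of $\mu_\cB$. The differential of $\fk(\cB)$ is induced by $d_\cB$.

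Define
$$
r:\fc(\cA,\cB)\to\fk(\cB)
$$
to be zero on $\fc^k_n$ for $k<n$, and restriction to $K_n\subset j_*j^*(s\cA_1)^{\boxtimes n}$ on $\fc^n_n$. It preserves brackets, since both are given by \eqref{Convolution}.

\begin{lem}\label{Cochains}
There are isomorphisms
$$
\fc^k_n\cong\Hom_{\cO_{X^n}}(P_n\otimes\cC^k_n,\Delta_*\cB)^{S_n}
$$
under which the Chevalley differential and the map $r$ are induced by the arrows of \eqref{Cousin}. In particular $r$ is a morphism of DG Lie algebras.
\end{lem}

\begin{proof}
Let $f\in\fc^k_n$. For each partition $\pi$ with $k$ blocks, \eqref{Projection} gives a $\cD$-linear map
$$
\cP_n\otimes\cC_\pi\to\Delta^\pi_*j_*j^*\boxtimes_{b\in\pi}s\cA_{|b|}\xrightarrow{f}\Delta_*\cB .
$$
This family of maps is $S_n$-invariant. Conversely, in an invariant family the map indexed by $\pi$ is invariant under $\prod_bS_b$, so it factors through the middle term. The $S_n$-orbit of $\pi$ is determined by the sizes of its blocks. The stabilizer of $\pi$ modulo $\prod_bS_b$ is the group permuting blocks of equal size. So the remaining invariance is exactly the symmetry required of a cochain.

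Thus $\fc^k_n=\Hom_\cD(\cP_n\otimes\cC^k_n,\Delta_*\cB)^{S_n}$, and we apply \eqref{Induced}. The claim on the differential is Lemma \ref{Chevalley}. The claim on $r$ holds because $K_n=P_n\otimes\Omega_n$.
\end{proof}

\begin{prop}\label{Theta}
There are isomorphisms of sheaves on $X=\Delta(X)$
\begin{equation}\label{DeRham}
h(\cA^!_n\otimes\cB)\cong(K_n^\vee\otimes\Delta_*\cB)_{S_n}.
\end{equation}
Let $\ev:K_n^\vee\otimes\Delta_*\cB\to\mathcal Hom(K_n,\Delta_*\cB)$ be the evaluation map. Then $[x]\mapsto\sum_{\tau\in S_n}\tau\cdot\ev(x)$ defines a morphism of DG Lie algebras
$$
\Theta:\fg(\cA^!\otimes\cB)\to\fk(\cB),
$$
which is bijective in weights $1$ and $2$.
\end{prop}

\begin{proof}
By the projection formula and \eqref{Induced},
$$
h(T^!_I\otimes\cB)=h(\cP^!_I\otimes\Delta_*\cB)=K_I^\vee\otimes\Delta_*\cB .
$$
Proposition \ref{Formula} for the dual datum now gives \eqref{DeRham}.

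Next we compute the bracket of $\cA^!\otimes\cB$. Let $\pi=\{I',I''\}$ and $L=(\Delta^\pi)^*\cP^!_I$. Consider the map
$$
u:L\to j_*j^*L=j_*j^*T^!_{I'}\boxtimes T^!_{I''}\to j_*j^*(\cA^!)^l\boxtimes(\cA^!)^l .
$$
The operation $\mu_{I',I''}=\id_L\otimes\mu_\omega$ kills $L\otimes\omega^{\boxtimes2}$, so $u$ lands in $(\cA^!)^l_{X^2}$. Both $\Delta^*u$ and the canonical map $T_I^!\to(\cA^!)^l$ intertwine $\id_L\otimes\mu_\omega$ with $\mu_{\cA^!}$. As $\id_L\otimes\mu_\omega$ is surjective, these two maps coincide. By \eqref{Tensor}, the bracket of $\cA^!\otimes\cB$ is therefore induced by $\id_L\otimes\mu_\cB$. After applying $\Delta^\pi_*$, this is the map
$$
\id\otimes\mu_\cB:\ \cP^!_I\otimes\Delta^\pi_*j_*j^*\cB^{\boxtimes2}\to\cP^!_I\otimes\Delta_*\cB .
$$

Now apply $h$. Take local sections $x\in K^\vee_{I'}\otimes\Delta_*\cB$ and $y\in K^\vee_{I''}\otimes\Delta_*\cB$. By Lemma \ref{Lattices}, $x\boxtimes y$ defines a section of $K_I^\vee\otimes\Delta^\pi_*j_*j^*\cB^{\boxtimes2}$. The bracket of $[x]$ and $[y]$ is then the class of $\xi=(\id\otimes\mu_\cB)(x\boxtimes y)$. Since evaluation is natural in the target,
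$$
\ev(\xi)=\mu_\cB\circ(\ev(x)\boxtimes\ev(y))|_{K_I}.
$$
Sum this identity over $S_I$, first over $S_{I'}\times S_{I''}$ and then over the cosets. The right hand side becomes $[\Theta[x],\Theta[y]]$ as defined by \eqref{Convolution}. So $\Theta$ preserves brackets, and it clearly commutes with $d_\cB$.

Finally, $\ev$ is bijective for $n\le2$ because $K_1$ and $K_2$ are locally free. The norm map from coinvariants to invariants is bijective in characteristic zero.
\end{proof}

\subsection{Strict morphisms}
An $\cO_X$-linear map $\varphi:N_\omega\to\cB$ of degree $0$ is the same as a section
$$
\alpha_\varphi=\varphi\circ s^{-1}\in\Gamma(X,N^!\otimes\cB)
$$
of degree $-1$. We call the resulting sections of $\cA^!\otimes\cB$ \emph{linear}. The map \eqref{GLZmap} is $\varphi\mapsto\alpha_\varphi$. We regard $\Hom(\cA,\cB)$ and the set $\MC^{\mathrm{lin}}(\cA^!\otimes\cB)$ of linear solutions as subsets of $\Hom_{\cO_X}(N_\omega,\cB)$.

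\begin{thm}\label{Strict}
Let $(N,P)$ be a dualizable datum and let $\cB$ be a graded chiral algebra.

(1) If $P$ is symmetric, the following conditions on $\varphi$ are equivalent:
\begin{itemize}
\item[(a)] $\varphi$ extends to a morphism $\cA\to\cB$;
\item[(b)] $\mu(\alpha_\varphi\boxtimes\alpha_\varphi)=0$;
\item[(c)] the class $\bar\alpha_\varphi\in\Gamma(X,h(\cA^!\otimes\cB))$ satisfies $[\bar\alpha_\varphi,\bar\alpha_\varphi]=0$.
\end{itemize}
In particular $\Hom(\cA,\cB)=\MC^{\mathrm{lin}}(\cA^!\otimes\cB)$.

(2) For arbitrary $P$ we have
$$
\Hom(\cA,\cB)\subset\MC^{\mathrm{lin}}(\cA^!\otimes\cB)\subset\Hom(\cA(N,P\cap\sigma P),\cB).
$$
The second inclusion is an equality if $P^\perp+\sigma P^\perp$ is locally free.
\end{thm}

\begin{proof}
(1) The implication (a)$\Rightarrow$(b) is \cite[Theorem 5.5]{GLZ}, and (b)$\Rightarrow$(c) follows by applying $h$. Put $f=\Theta(\bar\alpha_\varphi)=\varphi\circ s^{-1}$. If (c) holds, Proposition \ref{Theta} gives
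$$
0=[f,f]=2\,\mu_\cB\circ(f\boxtimes f)|_{K_2}.
$$
Since $K_2=P\otimes\Omega_2$, this is (a).

(2) The first inclusion is again \cite[Theorem 5.5]{GLZ}. The sheaf $Q=P\cap\sigma P$ is reflexive on a smooth surface, hence locally free. So $(N,Q)$ is a symmetric datum. As $P^\perp\subset Q^\perp$, the identity of $N^!$ induces a morphism $\cA^!\to\cA(N^!,Q^\perp)$. This morphism carries linear solutions to linear solutions, and (1) gives the second inclusion.

The annihilator of $P^\perp+\sigma P^\perp$ is $Q$. If this sum is locally free, it therefore equals $Q^\perp$, and the morphism above is an isomorphism.
\end{proof}

We can apply this to the quadratic-linear-scalar (QLS) data $(N\oplus\mathbf1^\circ,P^\circ)$ of \cite[Section 4.2]{GLZ}, where $\mathbf1^\circ=\cO_X$. The QLS algebra $\cA_{\mathrm{QLS}}$ is the quotient of $\cA^\circ=\cA(N\oplus\mathbf1^\circ,P^\circ)$ that identifies $\mathbf1^\circ_\omega$ with the unit. Let $\mathbf S$ be the global section of $(\cA^\circ)^!$ dual to $\mathbf1^\circ$.

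\begin{cor}\label{QLS}
Let $(N\oplus\mathbf1^\circ,P^\circ)$ be a dualizable QLS datum with $P^\circ$ symmetric, and let $\cB$ be any graded chiral algebra. Then $\Hom(\cA_{\mathrm{QLS}},\cB)$ is in bijection with the set of $\alpha\in\Gamma(X,N^!\otimes\cB)$ of degree $-1$ such that
$$
\mu\big((\mathbf S+\alpha)\boxtimes(\mathbf S+\alpha)\big)=0\quad\text{in }\Delta_*\big((\cA^\circ)^!\otimes\cB\big).
$$
\end{cor}

\begin{proof}
The elements $\mathbf S+\alpha$ are exactly the $\alpha_\varphi$ for which $\varphi|_{\mathbf1^\circ_\omega}$ is the unit of $\cB$. Apply Theorem \ref{Strict}(1) to $\cA^\circ$.
\end{proof}

\subsection{Homotopy morphisms}
We begin with two lemmas that do not involve $(N,P)$. Assume that $X$ is affine, fix $n$, and put
$$
G=S_n,\qquad R=\cO(X^n),\qquad\Lambda=R^G .
$$
Then $R$ is a finitely generated projective $\Lambda$-module. Let $C^k=\Gamma(X^n,\Omega_n^{-1}\otimes\cC_n^k)$ for $1\le k\le n$, and let $C^{n+1}=R$. For a right $\cD_X$-module $M$ put
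$$
Y=\Gamma(X^n,\Delta_*M),\qquad Y^k=\Hom_R(C^k,Y),\qquad J^k=(Y^k)^G .
$$
Thus $Y^{n+1}=Y$. We suppress degree shifts in what follows.

\begin{lem}\label{Acyclic}
The sequence $0\to J^1\to J^2\to\cdots\to J^{n+1}\to0$ induced by \eqref{Cousin} is exact.
\end{lem}

\begin{proof}
Call an $R$-module $E$ acyclic if $\Ext^i_R(E,Y)=0$ for all $i>0$. Suppose that $E$ is the union of a chain $0=E_0\subset E_1\subset\cdots$ with acyclic successive quotients. Then each $E_m$ is acyclic, and the maps $\Hom(E_{m+1},Y)\to\Hom(E_m,Y)$ are surjective. By the Milnor sequence $E$ is acyclic.

The module $\cO(X^\pi)$ is acyclic for every partition $\pi$. Indeed, let $t_1,\dots,t_c$ be local coordinates normal to $X^\pi$. Since $\Delta_*M$ is a direct image from $X^\pi$, it is locally of the form $M'[\partial_{t_1},\dots,\partial_{t_c}]$. The Koszul complex of $t_1,\dots,t_c$ on such a module has no higher cohomology. As $X^\pi$ is affine, it follows that all vector bundles on $X^\pi$ are acyclic.

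Let $E$ be a vector bundle on $X^\pi$. Then $j_*j^*E$ is the union of a chain that starts with $E$ and in which each step raises the allowed pole order along one diagonal by one. The successive quotients are vector bundles on smaller diagonals. So $j_*j^*E$ is acyclic. The filtration of $\Omega_n^{-1}\otimes\cC_\pi$ by the order of normal derivatives has successive quotients of this form. Hence every $C^k$ is acyclic.

Thus $0\to C^{n+1}\to\cdots\to C^1\to0$ is a bounded exact complex of acyclic modules. It stays exact after applying $\Hom_R(-,Y)$, and then after taking $G$-invariants.
\end{proof}

\begin{lem}\label{Descent}
There are $G$-equivariant isomorphisms of $R$-modules $Y^k\cong\Hom_\Lambda(R,J^k)$. For every $G$-equivariant $R$-module $E$, restriction to invariants is an isomorphism
$$
\Hom_R(E,Y^k)^G\xrightarrow{\sim}\Hom_\Lambda(E^G,J^k).
$$
\end{lem}

\begin{proof}
Call an equivariant $R$-module $Z$ coinduced if $Z\cong\Hom_\Lambda(R,J)$ for a $\Lambda$-module $J$ with trivial $G$-action. In that case $Z^G=J$, and
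$$
\Hom_R(E,Z)^G=\Hom_\Lambda(E,J)^G=\Hom_\Lambda(E^G,J).
$$
So it suffices to show that each $Y^k$ is coinduced. Note that $Z$ is coinduced if and only if the map $Z\to\Hom_\Lambda(R,Z^G)$ adjoint to the averaging map $Z\to Z^G$ is bijective.

For $Y$, which is supported on the small diagonal, this condition is local on $X$. So we may assume that $X$ has an \'etale coordinate $z$. Let $w=\frac1n\sum z_i$, and let $\fh=\{t\in\CC^n:\sum t_i=0\}$. The coordinates $w$ and $t_i=z_i-w$ identify the completion $\widehat R$ of $R$ along the small diagonal with $\cO(X)[[\fh]]$. Here $G$ acts only on $\fh$, and the completion of $\Lambda$ is $\widehat\Lambda=\widehat R^G$. In these coordinates $Y=M\otimes_\CC\CC[\fh]^*$, where $*$ is the graded dual. Now
$$
\CC[\fh]^*=\Hom_{\CC[\fh]^G}\big(\CC[\fh],(\CC[\fh]^G)^*\big),\qquad
\widehat R=\widehat\Lambda\otimes_{\CC[\fh]^G}\CC[\fh],
$$
and $\CC[\fh]$ is free of finite rank over $\CC[\fh]^G$. Hence $Y$ is coinduced.

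Each locus $Z_k$ is the preimage of a closed subset of $X^{(n)}$. Local cohomology commutes with the flat base change $q$. So $C^k=R\otimes_\Lambda\bar C^k$ for a $\Lambda$-module $\bar C^k$ with trivial $G$-action. Therefore
$$
Y^k=\Hom_\Lambda(\bar C^k,Y)=\Hom_\Lambda\big(R,\Hom_\Lambda(\bar C^k,Y^G)\big)
$$
is coinduced.
\end{proof}

Take $M=\cB$, and apply these constructions degree by degree. Write $K$ and $F=K^G$ for the modules of global sections of $K_n$ and $F_n$. Lemma \ref{Cochains} says that $\fc^k_n=\Hom_R(K,Y^k)^G$. By Lemma \ref{Descent}, the sequence
$$
0\to\fc^1_n\to\cdots\to\fc^n_n\xrightarrow{r}\fk_n\to0
$$
is therefore identified with
\begin{equation}\label{Key}
0\to\Hom_\Lambda(F,J^1)\to\cdots\to\Hom_\Lambda(F,J^n)\to\Hom_\Lambda(F,J^{n+1})\to0 .
\end{equation}
This identification uses only the complex of $\cD_X$-modules underlying $\cB$.

\begin{thm}\label{Main}
Let $(N,P)$ be a Koszul datum on any smooth curve $X$, and let $\cB$ be a DG chiral algebra. Over every affine open subset of $X$, the map $\Theta$ is an isomorphism and $r$ is a surjective quasi-isomorphism in each weight. Consequently $\Theta^{-1}\circ r$ induces a homotopy equivalence
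$$
\Map(\cA,\cB)\xrightarrow{\ \sim\ }\MC_\bullet(\cA^!\otimes\cB).
$$
It is natural in $\cB$ and sends a strict morphism $\varphi$ to $\bar\alpha_\varphi$.
\end{thm}

\begin{proof}
Assume first that $X$ is affine. Then $F$ is a finitely generated projective $\Lambda$-module, so \eqref{Key} is exact by Lemma \ref{Acyclic}. It is a finite exact sequence of complexes for $d_\cB$, so its total complex is acyclic. Hence $r$ is a surjective quasi-isomorphism in weight $n$.

Put $J=J^{n+1}$. By Lemma \ref{Descent}, $Y=\Hom_\Lambda(R,\Lambda)\otimes_\Lambda J$. The $R$-module $\Hom_\Lambda(R,\Lambda)$ is the relative canonical module of $q$, so it is invertible. Therefore
$$
K^\vee\otimes_RY=\Hom_R\big(K,\Hom_\Lambda(R,\Lambda)\big)\otimes_\Lambda J=\Hom_\Lambda(K,\Lambda)\otimes_\Lambda J,
$$
while $\Hom_R(K,Y)=\Hom_\Lambda(K,J)$. On $G$-invariants, $\ev$ becomes the canonical map
$$
\Hom_\Lambda(F,\Lambda)\otimes_\Lambda J\to\Hom_\Lambda(F,J).
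$$
It is bijective because $F$ is finitely generated and projective. So $\Theta$ is an isomorphism.

For any $X$, it follows that $R\Gamma(\Theta^{-1}r)$ is a quasi-isomorphism in each weight, and we apply (M1). Finally, $r$ sends a strict morphism $\varphi$ to $\varphi\circ s^{-1}|_{K_1}=\Theta(\bar\alpha_\varphi)$.
\end{proof}

\begin{cor}\label{Diagonal}
Let $X$ be affine, let $\cA$ be Koszul, and let $M$ be a right $\cD_X$-module. The complex $\fc_n^\bullet(\cA,M)$ of weight $n$ cochains with trivial coefficients in $M$ has cohomology only in arity $n$, where it equals $\Gamma(X,h(\cA^!_n\otimes M))$. For $M=\omega\otimes\cD_X$ this space is $\Gamma(X,\cA^!_n)$.
\end{cor}

\begin{proof}
The first two paragraphs of the preceding proof apply to any $M$. For the induced module $M=\omega\otimes\cD_X$ we have $h(\cA^!_n\otimes M)=M\otimes_{\cD_X}(\cA^!_n)^l=\cA^!_n$.
\end{proof}

We now show that the Koszul hypothesis cannot be weakened. In fact it is detected by the unit chiral algebra.

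\begin{thm}\label{Converse}
Let $(N,P)$ be a symmetric datum on an affine curve $X$. The following are equivalent:
\begin{itemize}
\item[(a)] $(N,P)$ is Koszul;
\item[(b)] $r:\Map(\cA,\cB)\to\MC_\bullet(\fk(\cB))$ is a weak equivalence for every DG chiral algebra $\cB$;
\item[(c)] $r:\fc(\cA,\omega)\to\fk(\omega)$ is a quasi-isomorphism.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) follows from Theorem \ref{Main} and (M1).

(b)$\Rightarrow$(c). Take the commutative chiral algebra $\cB=\omega\otimes_\CC\CC[\epsilon]/(\epsilon^2)$ with $|\epsilon|=m$. As a map of complexes, $r$ for $\cB$ is the direct sum of $r$ for $\omega$ and its $m$-fold suspension. By (M2) it is bijective on $H_i$ for $i\ge0$. Since $m$ is arbitrary, (c) follows.

(c)$\Rightarrow$(a). Suppose that the datum is not Koszul, and let $n$ be minimal such that $F_n$ is not locally free.

We claim that $F_n$ is locally free away from the small diagonal. Let $x\in X^n\setminus\Delta(X)$, and let $\pi$ be the partition given by equality of the coordinates of $x$. Then $|\pi|\ge2$, $x\in W_\pi$, and the stabilizer of $x$ is $G_\pi=\prod_bS_b$. The completed local ring of $X^{(n)}$ at $q(x)$ is $(\widehat\cO_{X^n,x})^{G_\pi}$, which is also a completed local ring of $\prod_bX^{(|b|)}$. The completed stalk of $F_n$ is $(\widehat K_{n,x})^{G_\pi}$. By Lemma \ref{Lattices} this is a completed stalk of $\boxtimes_bF_{|b|}$, which is free by the minimality of $n$. This proves the claim.

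Take $M=\omega$, and let $2\le k\le n$. Then $Y^k$ is a direct sum of modules over the rings $\cO(W_\pi)$ with $|\pi|=k$. Each such $W_\pi$ is affine, flat over $X^{(n)}$ and disjoint from the small diagonal. By the claim, $\cO(W_\pi)\otimes_\Lambda F$ is projective over $\cO(W_\pi)$. Flat base change gives $\Ext^{i}_\Lambda(F,Y^k)=0$ for $i>0$, and the same holds for the direct summand $J^k$.

By Lemma \ref{Acyclic}, $J^2\to\cdots\to J^{n+1}$ is a resolution of $J^1$. Dimension shifting now gives
\begin{equation}\label{ExtFormula}
\Ext^i_\Lambda(F,J^1)\cong H^{i+2}\big(\Hom_\Lambda(F,J^\bullet)\big),\qquad1\le i\le n-1 .
\end{equation}
The right hand side is the cohomology of \eqref{Key}, which vanishes by (c).

It remains to compute $J^1$. The $R$-linear endomorphisms of $\Delta_*\omega$ are the multiplications by elements of $\widehat R$, as one sees from the local form $\omega\otimes_\CC\CC[\fh]^*$. Hence $Y^1=\Gamma(\Omega_n)\otimes_R\widehat R$, and
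$$
J^1=\Gamma(\Omega_n)^G\otimes_\Lambda\widehat\Lambda,
$$
where $\Gamma(\Omega_n)^G$ is an invertible $\Lambda$-module. For $i>0$, the module $\Ext^i_\Lambda(F,\Lambda)$ is finitely generated and supported on the small diagonal. So it is unchanged by tensoring with $\widehat\Lambda$, and \eqref{ExtFormula} gives $\Ext^i_\Lambda(F,\Lambda)=0$ for $1\le i\le n-1$.

On the other hand, $F$ is torsion-free and not projective over the regular ring $\Lambda$ of dimension $n$. Its projective dimension $p$ therefore satisfies $1\le p\le n-1$, and $\Ext^p_\Lambda(F,\Lambda)\ne0$. This is a contradiction.
\end{proof}

\section{Examples}\label{Examples}

\subsection{Commutative and free chiral algebras}\label{ExFree}
Let $N=\bigoplus_aN_a$, let $(m_{ab})$ be a symmetric integer matrix, and put
$$
P=\bigoplus_{a,b}N_a\boxtimes N_b(-m_{ab}\Delta).
$$
For $m=0$ we get the free commutative chiral algebra on $N_\omega$. For $X=\mathbb A^1$ and $N_a$ of rank one we get the free vertex algebras with prescribed locality orders of \cite{Roitman}. The sheaf
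$$
P_n=\bigoplus_{a_1,\dots,a_n}N_{a_1}\boxtimes\cdots\boxtimes N_{a_n}\Big(-\sum_{i<k}m_{a_ia_k}\Delta_{ik}\Big)
$$
is locally free. So all these data are Koszul. The dual datum has generators $N_a^!$ and matrix $-m$.

The simplest case clarifies the hypotheses of Theorem \ref{IntroStrict}. Take $X=\mathbb A^1$, $N=\cO_X$ in degree $0$, and $m\in\{0,1\}$. In the free commutative algebra on an odd field $\psi$, the product $\psi(z_1)\psi(z_2)$ vanishes to order exactly one on the diagonal. So this algebra is $\cA^!$ for both values of $m$. The dual datum is effective for $m=1$ but not for $m=0$.

Since $\cA^!$ is commutative, $\partial\psi\,dz$ solves the Maurer-Cartan equation in $\cA^!\otimes\omega$. It is not linear, so it does not come from a morphism. Thus the restriction to linear solutions is necessary. It must also be understood in \cite[Theorem 5.8]{GLZ}, whose proof considers only linear elements.

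\subsection{An example with four generators}
Let $X=\mathbb A^1$ and let $N$ be free on $\phi_1,\dots,\phi_4$ in degree $0$. Define endomorphisms $E$ and $E'$ of $N$ by $E\phi_1=\phi_3$ and $E'\phi_2=\phi_4$, all other values on the basis being zero. The datum of \cite[Section 6.2]{GLZ} is $P=g\cdot(N\boxtimes N)$, where
$$
g=1-\frac{E\otimes E'-E'\otimes E}{z_1-z_2}.
$$
It is symmetric. All products of two of the endomorphisms $E,E'$ vanish, so the operators $g_{ab}$ on $j_*j^*N^{\boxtimes n}$ commute. Each $g_{ab}$ is invertible away from $\Delta_{ab}$. The free sheaf $(\prod_{a<b}g_{ab})N^{\boxtimes n}$ therefore agrees with $P_n$ in codimension one, and so equals $P_n$. Hence this datum is Koszul.

\subsection{A non-Koszul example}
We use three lines in a plane, the basic example of a non-distributive lattice of subspaces; compare Klyachko's criterion for toric vector bundles \cite{Klyachko}. Let $V=\CC^2$, and choose $\lambda_1,\lambda_2,\lambda_3$ spanning $V^\vee$ with $\lambda_1+\lambda_2+\lambda_3=0$. On $X=\mathbb A^1$ take
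$$
N=(V\oplus\CC b_1\oplus\CC b_2\oplus\CC b_3)\otimes\cO_X
$$
in degree $0$. Let $P\subset N\boxtimes N$ consist of the sections whose components in $V\boxtimes b_i$ and in $b_i\boxtimes V$ are killed by $\lambda_i$ along the diagonal, for $i=1,2,3$. This is a symmetric, translation invariant datum.

\begin{prop}
This datum is not Koszul. Moreover, the weight $4$ parts of $\fc(\cA,\omega)$ and $\fg(\cA^!\otimes\omega)$ have different cohomology.
\end{prop}

\begin{proof}
The sheaf $P_4$ splits according to the four summands of $N$. The group $S_4$ permutes freely and transitively the pieces in which each summand occurs once. Use coordinates $z_0,\dots,z_3$ and put $t_i=z_0-z_i$. The piece in $V\boxtimes b_1\boxtimes b_2\boxtimes b_3$ is
$$
H=\{v\in V\otimes_\CC R:\ \lambda_i(v)\in t_iR\text{ for }i=1,2,3\}.
$$
So $H$, viewed as a $\Lambda$-module, is a direct summand of $F_4$.

The map $v\mapsto(\lambda_i(v)/t_i)_i$ identifies $H$ with the kernel of $(t_1,t_2,t_3):R^3\to R$. The Koszul complex gives a resolution $0\to R\to R^3\to H\to0$, which is minimal at points of the small diagonal. At closed points of the small diagonal $H$ thus has depth $3$, both over $R$ and over $\Lambda$. It follows that $\Ext^1_\Lambda(F_4,\Lambda)\neq0$.

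The non-free locus of a reflexive sheaf on a smooth variety has codimension at least $3$. For $F_n$ this locus is translation invariant, so it is empty when $n\le3$. Hence \eqref{ExtFormula} applies with $n=4$ and $i=1$. It shows that $\fc_4(\cA,\omega)$ has non-zero cohomology in arity $3$, that is, in degree $-3$. But $h(\cA^!_4)$ is concentrated in degree $-4$.
\end{proof}

\subsection{Kac-Moody algebras and the $\beta\gamma$ system}
The QLS datum of the affine Kac-Moody algebra in \cite[Section 6.3]{GLZ} is spanned by $\mathbf1^\circ\boxtimes\mathbf1^\circ$, $\mathbf1^\circ\boxtimes x_a$, $x_a\boxtimes\mathbf1^\circ$ and
$$
p_{ab}=x_a\boxtimes x_b-\sum_c\frac{f^c_{ab}\,(\mathbf1^\circ\boxtimes x_c+x_c\boxtimes\mathbf1^\circ)}{2(z_1-z_2)}-\frac{\kappa_{ab}\,\mathbf1^\circ\boxtimes\mathbf1^\circ}{(z_1-z_2)^2}.
$$
Since $f^c_{ab}$ is antisymmetric and $\kappa_{ab}$ is symmetric, $\sigma p_{ab}=p_{ba}$. The datum of the $\beta\gamma$-$bc$ system is symmetric in the same way, because its pairing is symplectic. So Corollary \ref{QLS} applies to both, with an arbitrary graded target.

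Finally, the $\beta\gamma$ system $\cB$ on $\mathbb A^1$ shows that symmetry is needed in Theorem \ref{IntroStrict}. Let $N$ be free on $a,b$ in degree $0$, and let $P$ have the basis
$$
a\boxtimes a,\quad b\boxtimes b,\quad a\boxtimes b,\quad(z_1-z_2)\,b\boxtimes a .
$$
Then $P^\perp+\sigma P^\perp$ is free. The assignment $a\mapsto\beta$, $b\mapsto\gamma$ satisfies the relations $P\cap\sigma P$, but not the relation $a\boxtimes b$. By Theorem \ref{Strict}(2) it gives a linear Maurer-Cartan element of $\cA^!\otimes\cB$ that comes from no morphism $\cA\to\cB$.

\end{document}
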